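\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Grpd}{\mathbf{Grpd}}
\newcommand{\Pt}{\mathbf{Pt}}
\newcommand{\SH}{{\rm (SH)}}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\noproof}{\hfill\qed}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}
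\newtheorem{ex}[subsection]{Example}

\title[The van Kampen theorem in semi-abelian categories]{The van Kampen theorem and the non-abelian tensor product in semi-abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown and Loday were led to the non-abelian tensor product of groups by their van Kampen theorem for cubes of spaces. We prove this theorem, for homotopy pushouts of cubes of any dimension, in every semi-abelian category with enough projectives. It shows that the tensor product defined by di Micco and Van der Linden is the first triad homotopy object of a homotopy pushout. We then construct an exterior product and a $\Gamma$-functor, and prove the Mayer--Vietoris sequence, the eight-term sequence and the $\Gamma$-sequence of Brown and Loday in this generality. In particular, second and third homology are kernels of maps out of exterior products. The \emph{Smith is Huq} condition is not needed.
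\end{abstract}

\maketitle

\section*{Introduction}

The non-abelian tensor product of groups came out of topology. Brown and Loday proved a van Kampen theorem for cubes of spaces~\cite{BL84,BL87}. For a union of two spaces, it expresses the third triad homotopy group as the tensor product of two groups acting compatibly on each other, and from this they derived the exact sequences which make the product useful in algebra. Analogous sequences were later established one category at a time, for instance for Lie algebras~\cite{Ell87,Ell91,Ell93} and for Leibniz algebras~\cite{DGK18}.

Di Micco and Van der Linden set out to replace these separate treatments by one theory. They defined compatible actions in semi-abelian categories satisfying the \emph{Smith is Huq} condition \SH, and proved that they are the actions induced by two crossed modules over a common base~\cite{dMVdL1}. They then defined the tensor product of two such crossed modules by means of double groupoids~\cite{dMVdL2}. The theorem which gives the construction its meaning for groups was not part of this theory, and neither were the exact sequences. Semi-abelian homology provides a five-term sequence~\cite{EVdL04}, Hopf formulae~\cite{EGVdL08}, a long exact sequence whose terms are described through projective presentations~\cite{Eve10}, and a sixth term for central extensions~\cite{DHV25}.

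The aim of this article is to prove the van Kampen theorem and these exact sequences in any semi-abelian category $\A$ with enough projectives. Besides groups and Lie algebras, this covers rings, loops, skew braces, crossed modules and all varieties of non-associative algebras. We do not assume \SH.

Spaces are replaced by simplicial objects of $\A$. Our main result, Theorem~\ref{thm:vk}, says that a homotopy pushout of connected $n$-cubes is connected, and that the fundamental $n$-fold groupoid sends it to a pushout. For $n=2$ it identifies $M\otimes N$ with a triad homotopy object (Theorem~\ref{thm:triad}). Consequently, two crossed modules $\mu\colon M\to L$ and $\nu\colon N\to L$ whose images generate $L$ give rise to an exact sequence
\begin{equation}\label{eq:main}\tag{$*$}
\begin{aligned}
H_3(L)&\to H_3(\mu)\oplus H_3(\nu)\to \Ker\lambda\to H_2(L)\to H_2(\mu)\oplus H_2(\nu)\\
&\to\Coker\lambda\to H_1(L)\to H_1(\mu)\oplus H_1(\nu)\to 0,
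\end{aligned}
\end{equation}
where $\lambda\colon M\wedge N\to M\times_LN$ is defined on a quotient of $M\otimes N$ (Theorem~\ref{thm:mv}). This applies to every pair of compatible actions in the sense of~\cite{dMVdL1}, with $L$ their Peiffer product. Special cases are an eight-term sequence for any extension, and the formulae
\[
H_2(L)\cong\Ker(L\wedge L\to L),\qquad H_3(F/R)\cong\Ker(R\wedge F\to F)\quad\text{for $F$ projective}.
\]

Our main tool is an adjunction due to Bourn~\cite{Bou87}: the functor sending a split epimorphism to its kernel pair groupoid is a left adjoint. A resolution of a cube is split in each simplicial degree. The splittings do not commute with the face maps, but this does no harm, because pushouts are computed one degree at a time. The resulting proof is short even for groups. The passage from homotopy to homology through Whitehead's exact sequence follows the plan of~\cite{BL87}, which Ellis also used for simplicial Lie algebras~\cite{Ell93}.

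\subsection*{Structure of the text}
Section~\ref{sec:prelim} fixes notation for simplicial objects and internal groupoids, and recalls the tensor product. Section~\ref{sec:groups} reviews the case of groups. In Section~\ref{sec:vk} we prove the van Kampen theorem. In Section~\ref{sec:tensor} we use it to compute the first homotopy objects of a homotopy pushout, and of the homotopy colimit determined by $n$ normal subobjects (Theorem~\ref{thm:nad}). Section~\ref{sec:exact} introduces the functor $\Gamma$ and the exterior product, and derives the exact sequences.

\section{Preliminaries on simplicial objects and groupoids}\label{sec:prelim}

Throughout, $\A$ is a semi-abelian category~\cite{JMT02} with enough projectives with respect to regular epimorphisms. We write $\langle n\rangle=\{1,\dots,n\}$.

\subsection{Commutators}
The cosmash product $K\diamond S$ is the kernel of $K+S\to K\times S$. It is functorial, and vanishes when $K$ or $S$ does. For a normal subobject $K$ of $S$, the commutator $[K,S]$ is the image of $K\diamond S\to S$. It is normal in $S$~\cite{MM10}, and it is the commutator which occurs in the Hopf formula~\cite{GVdL08}. The abelianisation of $S$ is $\ab S=S/[S,S]$.

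If $S\to E$ is a regular epimorphism with kernel $K$ and $E$ is projective, then the five-term sequence~\cite{EVdL04} gives $K\cap[S,S]=[K,S]$. Hence
\begin{equation}\label{eq:comm}
0\to[K,S]\to[S,S]\to[E,E]\to0
\end{equation}
is exact.

\subsection{Simplicial objects}
The homotopy objects $\pi_kX$ of a simplicial object $X$ are the homology objects of its Moore complex. We use the following facts; see~\cite[II.4]{Qui67} and~\cite{EVdL04,VdL09}.
\begin{enumerate}
\item[(S1)] The object $\pi_0X$ is the coequaliser of $X_1\rightrightarrows X_0$, and $\pi_kX$ is abelian for $k\geq1$. For $F$ projective, $\Hom(F,X)$ is a Kan complex, and $\pi_k\Hom(F,X)\cong\Hom(F,\pi_kX)$.
\item[(S2)] A short exact sequence of simplicial objects induces a long exact sequence of homotopy objects. In particular, $\pi_0$ preserves split short exact sequences.
\item[(S3)] Simplicial objects form a simplicial model category. The weak equivalences are the maps inducing isomorphisms on all $\pi_k$. Every object is fibrant, and cofibrant objects are degreewise projective. A map $X\to Y$ is a trivial fibration if and only if each $X_m\to Y_m\times_{\partial_mY}\partial_mX$ is a regular epimorphism, where $\partial_m$ denotes the $m$th matching object.
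\end{enumerate}
For $F$ projective, attaching a \emph{cell} $F\otimes\Delta[m]$ along $F\otimes\partial\Delta[m]$ is a cofibration. In degree $k$ it adds one summand $F$ for each surjection $[k]\to[m]$. A sequence of such attachments, with finitely many cells of each dimension, is therefore eventually constant in each degree and has a colimit.

A functor applied degreewise preserves simplicial homotopies, hence weak equivalences between cofibrant objects. The \emph{homology} of $X$ is
\[
H_k(X)=\pi_{k-1}(\ab X^c),
\]
where $X^c$ is a cofibrant replacement. For a constant simplicial object this is the homology of~\cite{EVdL04,EGVdL08}. In particular $H_1(L)=\ab L$, and $H_k(F)=0$ for $F$ projective and $k\geq2$.

\subsection{Internal groupoids}
Internal crossed modules are equivalent to internal groupoids~\cite{Jan03}, and we do not distinguish between them. A groupoid $G$ with domain and codomain maps $d$, $c\colon G_1\to L$ corresponds to the restriction $\mu\colon M\to L$ of $c$ to $M=\Ker d$. We write $B\mu$ for the nerve of $G$, and put $H_k(\mu)=H_k(B\mu)$. If $\mu$ is a normal monomorphism, then $B\mu$ is weakly equivalent to $L/M$.

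An $n$-fold reflexive graph $G$ has an object $G_J$ for each $J\subseteq\langle n\rangle$, with maps $d_j$, $c_j\colon G_J\to G_{J\setminus j}$ and their common section for $j\in J$. The $n$-fold groupoids form a full reflective subcategory $\Grpd^n(\A)$ of the $n$-fold reflexive graphs, closed under regular quotients~\cite{Gra99,EG10}. So $\Grpd^n(\A)$ has finite colimits. The \emph{corners} of $G$ are
\[
C_JG=\bigcap_{j\in J}\Ker(d_j\colon G_J\to G_{J\setminus j}).
\]
They are iterated kernels of split epimorphisms. By the Split Short Five Lemma, a morphism is an isomorphism as soon as it is so on all corners.

For $J\subseteq\langle n\rangle$, let $G^{(J)}$ be the $n$-fold groupoid with $G^{(J)}_I=G_{I\cap J}$, which is discrete in the directions outside $J$. Restriction to the directions in $J$ has the discrete extension as a left adjoint and the indiscrete extension as a right adjoint. Hence $G\mapsto G^{(J)}$ preserves colimits.

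\begin{defi}\label{def:tensor}
Let $\mu\colon M\to L$ and $\nu\colon N\to L$ be crossed modules with groupoids $G$ and $H$. Regard $G$ as a double groupoid which is discrete in the second direction, and $H$ as one which is discrete in the first. Let $G\boxtimes H$ be the pushout of $G\leftarrow L\to H$ in $\Grpd^2(\A)$. The \emph{non-abelian tensor product} is
\[
M\otimes N=C_{\{1,2\}}(G\boxtimes H).
\]
\end{defi}

This pushout is the reflection of the pointwise pushout, so under \SH\ it is the construction of~\cite{dMVdL2}. The two edges of $G\boxtimes H$ are $G$ and $H$, because restriction preserves colimits. Its codomain maps therefore induce a morphism
\[
\kappa\colon M\otimes N\to M\times_LN.
\]
In a groupoid, $\Ker d$ and $\Ker c$ commute. It follows that $\Ker\kappa$ is central in $M\otimes N$.

\begin{rmk}\label{rmk:smith}
Suppose that $\mu$ and $\nu$ are normal monomorphisms, so that $G$ and $H$ are equivalence relations. The image of $G\boxtimes H$ in the largest double equivalence relation on $G$ and $H$ is the smallest one, which is the relation used to define the Smith--Pedicchio commutator~\cite{Ped95}. Since corners preserve regular epimorphisms, the image of $\kappa\colon M\otimes N\to M\cap N$ is the normal subobject associated with this commutator. We denote it by $[M,N]$. For $N=L$ it is the commutator $[M,L]$ considered above~\cite{GVdL08}.
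\end{rmk}

\section{The case of groups}\label{sec:groups}

We recall the results of~\cite{BL87} that are to be extended. They are not used in our proofs.

An $n$-cube of pointed spaces is \emph{connected} when all of its spaces and iterated homotopy fibres are connected. Brown and Loday attach to it a fundamental $\mathrm{cat}^n$-group, that is, an $n$-fold groupoid in groups. Their van Kampen theorem says that a suitable union of connected cubes is connected, and that its fundamental $\mathrm{cat}^n$-group is the corresponding colimit. When $X=A\cup B$ and $C=A\cap B$, and the pairs $(A,C)$ and $(B,C)$ of connected spaces are $1$-connected, it gives
\[
\pi_3(X;A,B)\cong\pi_2(A,C)\otimes\pi_2(B,C).
\]
The exterior product $M\wedge N$ is the quotient of $M\otimes N$ by the elements $m\otimes n$ with $(m,n)\in M\times_LN$. For normal subgroups with $L=MN$, they obtain the sequence~\eqref{eq:main}. They also obtain an exact sequence
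\[
H_3(L)\to\Gamma(\ab L)\to\Ker(L\otimes L\to L)\to H_2(L)\to0,
\]
where $\Gamma$ is Whitehead's quadratic functor~\cite{Whi50}.

Kan's loop group turns connected pointed spaces into simplicial groups, and lowers the degrees of homotopy groups by one. A map has a connected homotopy fibre precisely when it can be represented by a degreewise surjection of simplicial groups. The fundamental $\mathrm{cat}^n$-group is then computed by applying $\pi_0$ to iterated kernel pairs; compare~\cite{Por93}. This description makes sense in $\A$, and we take it as our definition.

\section{The van Kampen theorem in semi-abelian categories}\label{sec:vk}

An \emph{$n$-cube} $X$ is a functor from the poset of subsets of $\langle n\rangle$ to $\A$. For disjoint subsets $I$ and $J$ we put
\[
K^I_JX=\bigcap_{j\in J}\Ker(X_I\to X_{I\cup j}),\qquad K_JX=K^\emptyset_JX,
\]
so that $K^I_\emptyset X=X_I$.

\begin{defi}
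The cube $X$ is an \emph{$n$-fold extension} if the sequence
\begin{equation}\label{eq:ses}
0\to K^I_{J\cup j}X\to K^I_JX\to K^{I\cup j}_JX\to0
\end{equation}
is exact whenever $I$ and $J$ are disjoint and $j\notin I\cup J$. A \emph{connected $n$-cube} is a simplicial object in $n$-cubes which is an $n$-fold extension in every degree.
\end{defi}

The only condition in~\eqref{eq:ses} is that the last map be a regular epimorphism. It holds for every $n$-fold split epimorphism, that is, for every object of the iterated category of points $\Pt^n(\A)$.

\begin{lemma}\label{lem:we}
For a morphism $f$ of connected $n$-cubes, the following are equivalent:
\begin{enumerate}
\item $f$ is a weak equivalence at every vertex;
\item every $K_Jf$ is a weak equivalence;
\item every $K^I_Jf$ is a weak equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
By (S2) and the Five Lemma, if $f$ induces weak equivalences on two terms of~\eqref{eq:ses}, then it does so on the third. Thus (1) implies (3) by induction on $|J|$, and (2) implies (3) by induction on $|I|$. The converses are clear.
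\end{proof}

Taking kernel pairs in each direction turns an $n$-cube $X$ into an $n$-fold groupoid $\Eq^nX$ with object of objects $X_\emptyset$. The codomain maps give isomorphisms $C_J\Eq^nX\cong K_JX$.

\begin{defi}
The \emph{fundamental $n$-fold groupoid} of a connected $n$-cube $X$ is
\[
\Pi X=\pi_0(\Eq^nX),
\]
where $\pi_0$ is applied to each of the $2^n$ objects.
\end{defi}

This is an $n$-fold groupoid, since it is a regular quotient of one. It is also the coequaliser of $\Eq^nX_1\rightrightarrows\Eq^nX_0$ in $\Grpd^n(\A)$. As $\pi_0$ preserves split short exact sequences, we have
\begin{equation}\label{eq:corner}
C_J\Pi X\cong\pi_0K_JX.
\end{equation}
By Lemma~\ref{lem:we}, the functor $\Pi$ therefore sends vertexwise weak equivalences to isomorphisms.

The case $n=1$ of the next result is due to Bourn~\cite{Bou87}.

\begin{prop}\label{prop:adj}
The functor $\Eq^n\colon\Pt^n(\A)\to\Grpd^n(\A)$ is a left adjoint.
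\end{prop}
\begin{proof}
Let $\mathbb C$ be a finitely complete category. Consider a point $p\colon X\to Y$ with section $s$, and a groupoid $G$ with unit $e\colon G_0\to G_1$. An internal functor $\varphi\colon\Eq(p)\to G$ determines a morphism of points $(h,b)\colon(p,s)\to(d,e)$ by
\[
h(x)=\varphi_1(sp(x),x),\qquad b=\varphi_0s.
\]
Conversely, a morphism of points $(h,b)$ determines the internal functor
\[
\varphi_0=ch,\qquad\varphi_1(x,y)=h(y)\circ h(x)^{-1}.
\]
These formulae involve only finite limits. They are natural and inverse to each other, so $\Eq\colon\Pt(\mathbb C)\to\Grpd(\mathbb C)$ is a left adjoint.

Groupoids in a category of diagrams are diagrams of groupoids. Hence $\Eq^n$ is the composite of the left adjoints
\[
\Pt^{n-i}(\Grpd^i(\A))\longrightarrow\Pt^{n-i-1}(\Grpd^{i+1}(\A)),\qquad0\leq i<n.\qedhere
\]
\end{proof}

We now construct resolutions to which this applies. For $F$ projective and $J\subseteq\langle n\rangle$, let $F^J$ be the cube whose vertex at $I$ is $F$ if $I\cap J=\emptyset$ and $0$ otherwise, with identity and zero maps. Then
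\begin{equation}\label{eq:rep}
\Hom(F^J,X)\cong\Hom(F,K_JX).
\end{equation}
The cube $F^J$ is an object of $\Pt^n(\A)$ in a unique way. A finite sum of such cubes will be called \emph{free}; it is again an $n$-fold split epimorphism.

A morphism of simplicial $n$-cubes is \emph{cellular} if it is obtained by attaching cells $F^J\otimes\Delta[m]$ along their boundaries, in order of increasing dimension, with finitely many cells of each dimension. We call $J$ the \emph{type} of the cell. A cellular morphism is a cofibration at every vertex. In each degree it is the inclusion of a summand with a free complement.

\begin{lemma}\label{lem:res}
Let $\mathcal J$ be a set of subsets of $\langle n\rangle$. Any morphism $X\to Z$ of simplicial $n$-cubes factors as $X\to Y\to Z$, where $X\to Y$ is cellular with cells of types in $\mathcal J$, and $K_JY\to K_JZ$ is a trivial fibration for all $J\in\mathcal J$.
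\end{lemma}
\begin{proof}
Suppose that the cells of dimension less than $m$ have been attached, giving $Y'\to Z$. Form the cube $D=Z_m\times_{\partial_mZ}\partial_mY'$. For each $J\in\mathcal J$, choose a regular epimorphism $F_J\to K_JD$ with $F_J$ projective. By~\eqref{eq:rep}, it specifies a cell $F_J^J\otimes\Delta[m]$ to be attached to $Y'$, together with its map to $Z$.

Cells of dimension at least $m$ do not change the degrees below $m$, so $\partial_mY=\partial_mY'$. By construction $K_JY_m\to K_JD$ is a regular epimorphism. Since $K_J$ preserves limits, the result follows from (S3).
\end{proof}

\begin{thm}[van Kampen theorem]\label{thm:vk}
Let $X^1\leftarrow X^0\to X^2$ be a span of connected $n$-cubes in a semi-abelian category with enough projectives. Its vertexwise homotopy pushout is represented by a connected $n$-cube $W$, and $\Pi W$ is the pushout of
\[
\Pi X^1\leftarrow\Pi X^0\to\Pi X^2
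\]
in $\Grpd^n(\A)$. Consequently, $\Pi$ sends every commutative square of connected $n$-cubes which is a homotopy pushout at each vertex to a pushout.
\end{thm}
\begin{proof}
We apply Lemma~\ref{lem:res} with all types allowed. First factor $0\to X^0$ through $Y^0$. Then, for $i=1$, $2$, factor the composite $Y^0\to X^i$ through $Y^i$. The $Y^i$ are free in each degree, hence connected. By Lemma~\ref{lem:we}, each $Y^i\to X^i$ is a vertexwise weak equivalence, so $\Pi Y^i\cong\Pi X^i$.

Let $W$ be the pushout of $Y^1\leftarrow Y^0\to Y^2$. At each vertex this is a pushout of cofibrations between cofibrant objects, so it is the required homotopy pushout. In a fixed degree $k$ there are free cubes $U$ and $V$ such that
\[
Y^1_k=Y^0_k+U,\qquad Y^2_k=Y^0_k+V,\qquad W_k=Y^0_k+U+V,
\]
and the four maps are coproduct inclusions. In particular $W$ is connected.

With the splittings of the summands, this square in degree $k$ is a pushout in $\Pt^n(\A)$. By Proposition~\ref{prop:adj}, its image under $\Eq^n$ is a pushout in $\Grpd^n(\A)$. That image depends only on the underlying cubes and not on the splittings. So $\Eq^nW$ is the degreewise pushout of the simplicial $n$-fold groupoids $\Eq^nY^1\leftarrow\Eq^nY^0\to\Eq^nY^2$. Coequalisers commute with pushouts, which gives the claim about $\Pi W$.

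For the last statement, let $X^3$ be the fourth corner of the given square. The induced map $W\to X^3$ is a vertexwise weak equivalence, so $\Pi W\cong\Pi X^3$.
\end{proof}

\begin{rmk}\label{rmk:nat}
By~\eqref{eq:rep}, cellular morphisms have the left lifting property with respect to the morphisms which are trivial fibrations on all $K_J$. A morphism of spans therefore lifts to the spans $Y$ in the proof, and induces a morphism between the cubes $W$. On fundamental groupoids and on vertices, this is the canonical map of pushouts and of homotopy pushouts respectively. The isomorphisms and exact sequences below are thus natural.
\end{rmk}

\section{Homotopy pushouts and the tensor product}\label{sec:tensor}

A connected $1$-cube is a degreewise regular epimorphism $X\to Y$. By~\eqref{eq:corner}, its fundamental groupoid is a crossed module $\pi_0\Ker(X\to Y)\to\pi_0X$. For a connected square $W$, the object $K_{\{1,2\}}W$ is the total homotopy fibre, and its homotopy objects are the \emph{triad homotopy objects}.

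\begin{thm}\label{thm:triad}
Let $Y\leftarrow X\to Z$ be degreewise regular epimorphisms of simplicial objects, with fundamental crossed modules $M\to L$ and $N\to L$. Their homotopy pushout square is represented by a connected square $W$, and
\[
\pi_0K_{\{1,2\}}W\cong M\otimes N.
\]
\end{thm}
\begin{proof}
Let $X^0$ be the constant square on $X$. Let $X^1$ be $X\to Y$ in the first direction and constant in the second. Let $X^2$ be $X\to Z$ in the second direction and constant in the first. These squares are connected, and they form a span.

The vertexwise homotopy pushout of this span has the vertices $X$, $Y$, $Z$ and the homotopy pushout of $Y\leftarrow X\to Z$. The functor $\Pi$ sends the span to the span $G\leftarrow L\to H$ of Definition~\ref{def:tensor}. Hence $\Pi W\cong G\boxtimes H$ by Theorem~\ref{thm:vk}, and we conclude by~\eqref{eq:corner}.
\end{proof}

Every pair of crossed modules over $L$ occurs in this way. We denote by $P(\mu,\nu)$ the homotopy pushout of $B\mu\leftarrow L\to B\nu$, where the maps are the inclusions of the objects.

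\begin{prop}\label{prop:homotopy}
For crossed modules $\mu\colon M\to L$ and $\nu\colon N\to L$, the object $P=P(\mu,\nu)$ satisfies $\pi_0P\cong L/(\mu(M)\vee\nu(N))$, and there is a natural exact sequence
\[
0\to\pi_2P\to M\otimes N\xrightarrow{\ \kappa\ }M\times_LN\to\pi_1P\to0.
\]
\end{prop}
\begin{proof}
Let $G$ be the groupoid of $\mu$. Let $D\mu$ be the d\'ecalage of its nerve, whose $k$-simplices are the strings $x_0\to\cdots\to x_k\to y$ in $G$. Taking $y$ is a trivial fibration $D\mu\to L$. Forgetting $y$ is a degreewise split epimorphism $D\mu\to B\mu$, whose kernel is constant with value $M$.

A simplex of the kernel pair of $D\mu\to B\mu$ ends in two arrows $x_k\to y$ and $x_k\to y'$, and so determines an arrow $y\to y'$. This defines a morphism $\Pi(D\mu\to B\mu)\to G$. It is an isomorphism on both corners, hence an isomorphism. The projections from $D\mu\times_LD\nu$ to $D\mu$ and $D\nu$ are trivial fibrations. Therefore Theorem~\ref{thm:triad} applies to the span
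\[
B\mu\leftarrow D\mu\times_LD\nu\to B\nu,
\]
whose fundamental crossed modules are $\mu$ and $\nu$, and whose homotopy pushout is $P$.

Let $W$ be the resulting square. We now write $X=W_\emptyset$, $Y=W_{\{1\}}$, $P=W_{\{1,2\}}$ and
\[
\mathbf M=K_{\{1\}}W,\qquad\mathbf N=K_{\{2\}}W,\qquad T=K_{\{1,2\}}W.
\]
The objects $X$, $\mathbf M$ and $\mathbf N$ are weakly equivalent to the constant objects $L$, $M$ and $N$, while $\pi_0T\cong M\otimes N$.

Put $R=\mathbf N\times_YX$. The first projection $R\to\mathbf N$ is a split epimorphism with kernel $\mathbf M$, obtained by pulling back $X\times_YX\to X$. So $R$ has no higher homotopy, and $\pi_0R$ is the pullback $N\times_LG_1$ of $d$ along $\nu$. The second projection $R\to X$ has kernel $T$. Its image is $D=\Ker(X\to P)$, because $\mathbf N\to\Ker(Y\to P)$ is a regular epimorphism by~\eqref{eq:ses}. The long exact sequences of
\[
0\to T\to R\to D\to0\qquad\text{and}\qquad0\to D\to X\to P\to0
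\]
give $\pi_2P\cong\pi_1D$ and exact sequences
\begin{gather*}
0\to\pi_1D\to M\otimes N\to\pi_0R\to\pi_0D\to0,\\
0\to\pi_1P\to\pi_0D\to L\to\pi_0P\to0.
\end{gather*}
The map $\pi_0R\to L$ is induced by $c$. Its image is $\mu(M)\vee\nu(N)$, and its kernel is $N\times_L\Ker c$. Inversion in $G$ identifies this kernel with $M\times_LN$, and identifies the map from $M\otimes N$ into it with $\kappa$. The result follows.
\end{proof}

The same method reaches homotopy objects in every dimension. Let $N_1$, \dots, $N_n$ be normal subobjects of $L$, with $n\geq2$, and let $Q$ be the cube with $Q_I=L/\bigvee_{i\in I}N_i$. We define
\[
N_1\otimes\cdots\otimes N_n=C_{\langle n\rangle}\Bigl(\colim_{J\subsetneq\langle n\rangle}(\Eq^nQ)^{(J)}\Bigr),
\]
where the colimit is taken in $\Grpd^n(\A)$. For $n=2$ this is Definition~\ref{def:tensor}. The case of groups in the next theorem is due to Ellis and Mikhailov~\cite{EM10}.

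\begin{thm}\label{thm:nad}
Suppose that any $n-1$ of the subobjects $N_i$ determine an $(n-1)$-fold extension. Let $P$ be the homotopy colimit of the objects $Q_I$ with $I\neq\langle n\rangle$. Then there is an exact sequence
\[
0\to\pi_nP\to N_1\otimes\cdots\otimes N_n\to N_1\cap\cdots\cap N_n\to\pi_{n-1}P\to0.
\]
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:res} to $0\to Q$, allowing all types except $\langle n\rangle$. This gives $W\to Q$ with $W$ free in each degree. Apply Lemma~\ref{lem:we} to each face which omits one direction. We find that $K^I_JW\to K^I_JQ$ is a weak equivalence whenever $I\cup J\neq\langle n\rangle$. In particular $(\Pi W)^{(J)}\cong(\Eq^nQ)^{(J)}$ for all proper subsets $J$.

Each cell of $W$ is constant in some direction, and so is its boundary. Both are therefore homotopy cocartesian cubes. The same then holds for $W$. Indeed, for any simplicial object $Z$, the cube of mapping spaces from $W$ to $Z$ is built from homotopy cartesian cubes by pullbacks along fibrations and the limit of a tower of fibrations. Hence $W_{\langle n\rangle}$ represents $P$.

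Consider the $n$-fold groupoids $G$ for which
\[
\colim_{J\subsetneq\langle n\rangle}G^{(J)}\to G
\]
is an isomorphism. They are closed under finite colimits, since each $(-)^{(J)}$ preserves colimits. They include every $G$ which is discrete in some direction $j$: then $G^{(J)}=G^{(J\setminus j)}$, and the colimit is $G^{(\langle n\rangle\setminus j)}=G$. By Proposition~\ref{prop:adj}, each $\Eq^nW_k$ is a finite coproduct of such groupoids. So $\Pi W$ belongs to the class, and~\eqref{eq:corner} gives
\[
\pi_0K_{\langle n\rangle}W\cong N_1\otimes\cdots\otimes N_n.
\]

Finally put
\[
T_i=K^{\{1,\dots,i\}}_{\{i+1,\dots,n\}}W,\qquad S_i=K^{\{1,\dots,i-1\}}_{\{i+1,\dots,n\}}W.
\]
The sequences $0\to T_{i-1}\to S_i\to T_i\to0$ are exact, and the $S_i$ have no higher homotopy. Since $T_n$ represents $P$, we obtain
\begin{align*}
\pi_nP&\cong\pi_1T_1\cong\Ker(\pi_0T_0\to\pi_0S_1),\\
\pi_{n-1}P&\cong\pi_1T_2\cong\Ker(\pi_0T_1\to\pi_0S_2).
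\end{align*}
Here $\pi_0T_0$ is the tensor product and $\pi_0S_1=N_2\cap\cdots\cap N_n$. The object $\pi_0T_1$ is the cokernel of the map between them, and $\pi_0S_2$ is a subobject of $L/N_1$. This gives the stated sequence.
\end{proof}

\section{The exterior product and the exact sequences}\label{sec:exact}

To pass from homotopy to homology we need Whitehead's exact sequence~\cite{Whi50} in $\A$. It rests on a connectivity property of commutators. A simplicial object $S$ is \emph{reduced} if $S_0=0$.

\begin{lemma}\label{lem:conn}
Let $K$ be a normal simplicial subobject of a reduced simplicial object $S$. If $n\geq1$ and $K_j=0$ for $j<n$, then $\pi_j[K,S]=0$ for $j\leq n$.
\end{lemma}
\begin{proof}
Both $K\diamond S$ and its regular quotient $[K,S]$ vanish in degrees below $n$. So $\pi_n(K\diamond S)\to\pi_n[K,S]$ is a regular epimorphism, and it suffices to show that $\pi_n(K\diamond S)=0$.

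Take $x\colon F\to K_n\diamond S_n$ with $F$ projective. For a monotone map $\alpha\colon[n]\to[n]$, put $x_\alpha=(1\diamond\alpha^*)x$. Each $x_\alpha$ represents a class in $\pi_n\Hom(F,K\diamond S)$.

Given a monotone map $\theta\colon[n+1]\to[n]$ and $0\leq i\leq n$, consider the $(n+1)$-simplex $y=(s_i\diamond\theta^*)x$. For $j\neq i$, $i+1$, the map $d_js_i$ factors through $K_{n-1}=0$, so $d_jy=0$. The two remaining faces are $x_{\theta\delta_i}$ and $x_{\theta\delta_{i+1}}$, which thus represent the same class.

Any two monotone maps $[n]\to[n]$ which differ only at $i$ arise in this way. We may therefore pass from the identity to the constant map $0$, by lowering the values at $1$, \dots, $n$ in turn, without changing the class of $x_\alpha$. For constant $\alpha$ the map $\alpha^*$ factors through $S_0=0$, so $x_\alpha=0$. Hence the class of $x$ is trivial, and (S1) finishes the proof.
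\end{proof}

\begin{lemma}\label{lem:gamma}
Let $f\colon S\to E$ be a morphism of reduced cofibrant simplicial objects, and let $f_*\colon\pi_2[S,S]\to\pi_2[E,E]$ be the induced map.
\begin{enumerate}
\item If $\pi_1f$ is a regular epimorphism, then so is $f_*$.
\item If $f$ is an isomorphism in degrees at most $2$, then $f_*$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $r=2$ in case (1) and $r=3$ in case (2). For each $m\geq r$, choose a regular epimorphism from a projective object $F_m$ to the $m$th term of the Moore complex of $E$. It is an $m$-simplex of $\Hom(F_m,E)$ which vanishes on a horn $\Lambda\subseteq\Delta[m]$. Attach $F_m\otimes\Delta[m]$ to $S$ along the zero map on $F_m\otimes\Lambda$, for all $m\geq r$.

This factors $f$ as a trivial cofibration $S\to S'$ followed by a map $f'\colon S'\to E$. Moreover $S'_j=S_j$ for $j<r-1$, so $S'$ is reduced. The map $[S,S]\to[S',S']$ is a weak equivalence, and we may replace $f$ by $f'$.

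We claim that $f'$ is a regular epimorphism on every term of the Moore complex. In degrees at least $r$ this holds by construction, and in case (2) it holds in the lower degrees by hypothesis. In case (1), the image of $S'_1\to E_1$ contains the boundaries and maps onto $\pi_1E$, so it is all of $E_1$. Each term of a simplicial object is an iterated split extension of terms of its Moore complex. Hence $f'$ is a degreewise regular epimorphism.

Its kernel $K$ vanishes in degrees below $r-1$, and $E$ is degreewise projective. By~\eqref{eq:comm} there is an exact sequence
\[
\pi_2[K,S']\to\pi_2[S',S']\to\pi_2[E,E]\to\pi_1[K,S'].
\]
By Lemma~\ref{lem:conn}, the last term vanishes in both cases, and the first vanishes in case (2).
\end{proof}

An abelian object $A$ is a groupoid with object of objects $0$. We write $BA$ for its nerve.

\begin{defi}
For an abelian object $A$, we put $\Gamma(A)=H_4(BA)$.
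\end{defi}

For groups this is $H_4(K(A,2))$, which is Whitehead's quadratic functor.

\begin{prop}\label{prop:whitehead}
Let $P$ be a simplicial object with $\pi_0P=0$. Then $H_1(P)=0$ and $H_2(P)\cong\pi_1P$, and there is a natural exact sequence
\[
H_4(P)\to\Gamma(\pi_1P)\to\pi_2P\to H_3(P)\to0.
\]
Furthermore, $\Gamma$ preserves regular epimorphisms.
\end{prop}
\begin{proof}
By (S1), the subobject of $P$ formed by the simplices whose vertices are all zero is weakly equivalent to $P$. It has a cellular resolution without $0$-cells. So we may suppose that $P$ is reduced and cofibrant. By Lemma~\ref{lem:conn}, the objects $\pi_0[P,P]$ and $\pi_1[P,P]$ vanish. The long exact sequence of $[P,P]\to P\to\ab P$ then gives the first two claims, and the stated sequence with $\pi_2[P,P]$ in place of $\Gamma(\pi_1P)$.

Put $A=\pi_1P$. Sending a simplex to the classes of its successive edges defines a natural morphism $P\to BA$ which is the identity on $\pi_1$; this may be checked on the Kan complexes $\Hom(F,P)$.

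The map $P\to\cosk_2P$ is an isomorphism in degrees at most $2$. We can therefore factor it as $P\to E$, obtained by attaching cells of dimension at least $3$, followed by a trivial fibration. Then $E$ is reduced and cofibrant, with $\pi_1E=A$ and no other homotopy. Hence $E\to BA$ is a weak equivalence. By Lemma~\ref{lem:gamma}(2) and the long exact sequence for $E$,
\[
\pi_2[P,P]\cong\pi_2[E,E]\cong\pi_3(\ab E)=\Gamma(A).
\]
This isomorphism is induced by the natural map $P\to BA$, so it is natural. The last claim now follows from Lemma~\ref{lem:gamma}(1), applied to reduced cofibrant models of the nerves.
\end{proof}

We turn to the exterior product. For an object $L$, we write $L\otimes L$ for the tensor product of the crossed module $1_L$ with itself, and
\[
J(L)=\Ker(\kappa\colon L\otimes L\to L).
\]
The groupoid of $1_F$ is $\Eq(F\to0)$. By the adjunction in Proposition~\ref{prop:adj}, a morphism $F\to M$ is thus the same as a morphism of crossed modules $1_F\to\mu$. Hence a morphism $F\to M\times_LN$ induces $F\otimes F\to M\otimes N$, which sends $J(F)$ into $\Ker\kappa$.

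\begin{defi}
Let $\mu\colon M\to L$ and $\nu\colon N\to L$ be crossed modules, and choose a regular epimorphism $F\to M\times_LN$ with $F$ projective. The \emph{exterior product} $M\wedge N$ is the quotient of $M\otimes N$ by the image of $J(F)$. We write $\lambda\colon M\wedge N\to M\times_LN$ for the morphism induced by $\kappa$.
\end{defi}

The image of $J(F)$ is central, hence normal. It does not depend on $F$, because any two choices factor through each other. For a free group $F$, the group $J(F)$ is generated by the elements $x\otimes x$~\cite{BL87}. So for groups we recover the exterior product of Section~\ref{sec:groups}.

\begin{thm}\label{thm:mv}
Let $\mu\colon M\to L$ and $\nu\colon N\to L$ be crossed modules in a semi-abelian category with enough projectives, and suppose that $L=\mu(M)\vee\nu(N)$. Then there is a natural exact sequence
\begin{align*}
H_3(L)&\to H_3(\mu)\oplus H_3(\nu)\to \Ker\lambda\to H_2(L)\to H_2(\mu)\oplus H_2(\nu)\\
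&\to\Coker\lambda\to H_1(L)\to H_1(\mu)\oplus H_1(\nu)\to 0.
\end{align*}
Moreover, there is a natural exact sequence
\[
\Gamma(\Coker\lambda)\to M\otimes N\to M\wedge N\to0.
\]
\end{thm}
\begin{proof}
Represent $P=P(\mu,\nu)$ as the pushout of a span $Y^1\leftarrow Y^0\to Y^2$ of cofibrant objects, whose maps are degreewise coproduct inclusions. Abelianisation preserves this pushout, so
\[
0\to\ab Y^0\to\ab Y^1\oplus\ab Y^2\to\ab P\to0
\]
is exact. We obtain a long exact sequence
\begin{equation}\label{eq:mv}
\cdots\to H_k(L)\to H_k(\mu)\oplus H_k(\nu)\to H_k(P)\to H_{k-1}(L)\to\cdots.
\end{equation}
By Proposition~\ref{prop:homotopy} we have $\pi_0P=0$, $\pi_1P\cong\Coker\kappa=\Coker\lambda$ and $\pi_2P\cong\Ker\kappa$. Proposition~\ref{prop:whitehead} gives $H_1(P)=0$ and $H_2(P)\cong\Coker\lambda$. It also identifies $H_3(P)$ with the cokernel of $\Gamma(\pi_1P)\to\Ker\kappa$. It remains to show that the image of this map is the image of $J(F)$, where $F\to M\times_LN$ is a regular epimorphism with $F$ projective.

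Put $P'=P(1_F,1_F)$. The nerve of $1_F$ is contractible, so~\eqref{eq:mv} for $P'$ gives $H_3(P')\cong H_2(F)=0$. Therefore $\Gamma(\pi_1P')\to\pi_2P'\cong J(F)$ is a regular epimorphism.

By the naturality of Proposition~\ref{prop:homotopy}, the map $\pi_1P'\to\pi_1P$ is induced by $F\to M\times_LN$. So it is a regular epimorphism, and so is $\Gamma(\pi_1P')\to\Gamma(\pi_1P)$. The two composites
\[
\Gamma(\pi_1P')\to J(F)\to\Ker\kappa\qquad\text{and}\qquad\Gamma(\pi_1P')\to\Gamma(\pi_1P)\to\Ker\kappa
\]
are equal, and both begin with a regular epimorphism. Hence $J(F)$ and $\Gamma(\pi_1P)$ have the same image. This proves the second statement and shows that $H_3(P)\cong\Ker\lambda$. Substituting in~\eqref{eq:mv} gives the first.
\end{proof}

Under \SH, two compatible actions are induced by crossed module structures on the canonical maps from $M$ and $N$ to their Peiffer product $M\bowtie N$~\cite{dMVdL1}. This object is a quotient of $M+N$, so the hypothesis of the theorem holds. We obtain:

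\begin{cor}
Suppose that $\A$ satisfies \SH. Every pair of compatible actions of $M$ and $N$ on each other gives rise to the exact sequences of Theorem~\ref{thm:mv}, with $L=M\bowtie N$.\noproof
\end{cor}

Taking $\nu=1_L$ and using Remark~\ref{rmk:smith} extends the five-term sequence of~\cite{EVdL04} by three terms.

\begin{cor}\label{cor:eight}
Every short exact sequence $0\to M\to L\to Q\to0$ in $\A$ induces a natural exact sequence
\begin{align*}
H_3(L)\to H_3(Q)&\to\Ker(M\wedge L\to M)\to H_2(L)\to H_2(Q)\\
&\to M/[M,L]\to H_1(L)\to H_1(Q)\to0.
\end{align*}
In particular, $H_2(L)\cong\Ker(L\wedge L\to L)$ for every object $L$. If $F$ is projective and $R$ is normal in $F$, then $H_3(F/R)\cong\Ker(R\wedge F\to F)$.\noproof
\end{cor}

For groups, the formula for $H_2$ is Miller's theorem~\cite{Mil52}. When $M$ is central, the third term is all of $M\wedge L$. We then get an exact sequence $M\otimes L\to H_2(L)\to H_2(Q)\to M$ of Ganea's type, to be compared with the one in~\cite{DHV25}.

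\begin{cor}\label{cor:gamma}
For every object $L$ there is a natural exact sequence
\[
H_3(L)\to\Gamma(\ab L)\to J(L)\to H_2(L)\to0.
\]
\end{cor}
\begin{proof}
For $P=P(1_L,1_L)$ we have $\pi_1P\cong\ab L$ and $\pi_2P\cong J(L)$, while~\eqref{eq:mv} gives $H_{k+1}(P)\cong H_k(L)$. Apply Proposition~\ref{prop:whitehead}.
\end{proof}

For groups, $\Gamma$ can be described in terms of commutators of weight two alone. The next example shows that no such description holds in general, which is why our definitions refer to projective objects.

\begin{ex}
Consider the variety of commutative associative non-unital $\F_3$-algebras, and its subvariety defined by $x^3=0$. They contain the same algebras satisfying $xyz=0$. In either variety, let $F$ be free on one generator. By Corollary~\ref{cor:gamma},
\[
\Gamma(\F_3)\cong J(F)\cong\pi_2P(1_F,1_F).
\]
This homotopy pushout is the free algebra on the simplicial vector space $V$ of reduced chains on $\Delta[1]/\partial\Delta[1]$. By d\'ecalage~\cite{Ill71}, the symmetric power $S^dV$ is acyclic for $d\geq2$. So $\Gamma(\F_3)=0$ in the larger variety.

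In the subvariety, the cubic part of the free algebra is the cokernel of the Frobenius monomorphism $V\to S^3V$. Its $\pi_2$ is $\pi_1V=\F_3$. Hence $\Gamma(\F_3)\neq0$ there.
\end{ex}

\begin{rmk}
Definition~\ref{def:tensor} and Proposition~\ref{prop:adj} make sense in any semi-abelian category. The results on homotopy and homology use projectives in an essential way, and we make no claim in their absence. As for groups, Theorem~\ref{thm:mv} requires the images of $\mu$ and $\nu$ to generate $L$. Without this hypothesis, Proposition~\ref{prop:homotopy} and the sequence~\eqref{eq:mv} still hold, but we have not identified $H_2(P)$ and $H_3(P)$.
\end{rmk}

\end{document}
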